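\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Verbal biquandles with coefficients]{Verbal biquandles and solutions of the Yang--Baxter equation with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quandle, biquandle, word map, free product, Wada representation, Yang--Baxter equation}
\subjclass[2020]{57K12, 16T25, 20E06, 20F36}

\begin{abstract}
A pair of group words may define a biquandle, or a set-theoretic solution of the Yang--Baxter equation, on all groups at once. For words without coefficients, such pairs were studied by Wada, by Ito, and by Bardakov, Nasybullov and Singh. We treat words with coefficients in an arbitrary group $C$, and hence words with any number of parameters. Up to natural symmetries there are exactly five families of biracks, and every bijective solution other than the identity comes from one of them. For torsion-free $C$ we also classify the solutions with no assumption of bijectivity or non-degeneracy. As an application, we find all biquandle structures on a non-abelian free group of finite rank which are given by words with coefficients in that group.
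\end{abstract}

\maketitle

\section{Introduction}

Quandles, due to Joyce \cite{Joy} and Matveev \cite{Mat}, and biquandles, due to Fenn, Jordan-Santana and Kauffman \cite{FJK}, are the algebraic systems used to color diagrams of classical and virtual links. Each of them yields a set-theoretic solution of the Yang--Baxter equation in the sense of Drinfeld \cite{Dri}. The best known examples, such as the quandle operations $y^{-1}xy$ and $yx^{-1}y$, are given by one formula that works in every group. Structures of this kind are called verbal. They give actions of braid groups on free groups and, in many cases, group-valued invariants of links, so one would like to know all of them.

Wada \cite{Wada} found a list of bijective verbal solutions by a computer search. Ito \cite{Ito} proved that this list is complete, and he also treated non-bijective solutions given by words in $F(x,y)$. Bardakov, Nasybullov and Singh classified the words in $F(x,y)$ which give racks and biracks \cite[Proposition 3.1 and Theorem 3.2]{BNS}. These results say nothing about formulas which involve fixed elements or automorphisms of the group, such as those of generalized Alexander biquandles. Markhinina and Nasybullov \cite{MN} took up this question for quandles. They gave a list for one parameter and stated an analogous list for several parameters; see also \cite{BS}. We know of no classification with parameters for biquandles or for general solutions.

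Here we allow the words to lie in $C*F(x,y)$, where $C$ is any group. The case $C=1$ is the setting of \cite{BNS,Ito}, a free group $C$ gives independent parameters, and other groups $C$ impose relations on the parameters. Relations matter, since one of the families below depends on three commuting coefficients. We list all verbal biracks, biquandles and bijective solutions for every $C$. For torsion-free $C$ we then drop both bijectivity and non-degeneracy, and show that only four further families appear. One of them consists of Lyubashenko's solutions $(f(y),g(x))$ with $f\circ g=g\circ f$ (see \cite{Dri}). It is described by this commutation condition, and we do not enumerate the commuting pairs. If $C$ has torsion, then there are additional solutions, all degenerate and non-bijective. We show that each of them has a component of a special form, but we do not classify them.

The idea of comparing initial segments of reduced words in the first component of the braid relation is taken from Ito \cite{Ito}. The new points are a count of degrees of coefficients, which does not depend on $C$, and the control of the cancellations which coefficients make possible. Several of the operations in our lists are well known, and our contribution is that the lists are complete.

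Section~\ref{sec-prelim} contains definitions and four lemmas on words. In Section~\ref{sec-verbal} we classify verbal racks (Proposition~\ref{racks}), non-degenerate solutions (Theorem~\ref{nondeg}), and biracks and biquandles (Theorem~\ref{biracks}). This also supplies some cases missing from the earlier lists (Remarks~\ref{remMN} and~\ref{remBNS}). Section~\ref{sec-deg} is devoted to arbitrary solutions (Theorem~\ref{all}), and includes the extension of Wada's list to every group of coefficients (Corollary~\ref{bij}). In Section~\ref{sec-test} we show that for free $C$ it suffices to test the axioms on finite groups, or on a single free group (Theorem~\ref{test}).

\section{Biquandles and words with coefficients}\label{sec-prelim}

\subsection{Racks, biracks and solutions}\label{sub-def}
A \emph{rack} is a set with an operation $*$ such that all maps $x\mapsto x*y$ are bijective and $(x*y)*z=(x*z)*(y*z)$. It is a \emph{quandle} if also $x*x=x$. For a set with two operations write $\alpha_y(x)=x\,\underline{*}\,y$, $\beta_y(x)=x\,\overline{*}\,y$ and $S(x,y)=(\beta_x(y),\alpha_y(x))$. As in \cite{BNS}, this is a \emph{birack} if $S$ and all $\alpha_y,\beta_y$ are bijective and
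\begin{equation}\label{exchange}
\begin{gathered}
\alpha_{\alpha_y(z)}\alpha_y=\alpha_{\beta_z(y)}\alpha_z,\qquad
\beta_{\alpha_y(z)}\alpha_y=\alpha_{\beta_z(y)}\beta_z,\\
\beta_{\beta_y(z)}\beta_y=\beta_{\alpha_z(y)}\beta_z.
\end{gathered}
\end{equation}
It is a \emph{biquandle} if also $\alpha_x(x)=\beta_x(x)$. These axioms are symmetric in the two operations.

By a \emph{solution} we mean any map $r(x,y)=(W(x,y),V(x,y))$ such that $(r\times\id)(\id\times r)(r\times\id)=(\id\times r)(r\times\id)(\id\times r)$. Writing $W,V$ for $W(x,y),V(x,y)$, this reads
\begin{align}
W(W,W(V,z))&=W(x,W(y,z)),\tag{Y1}\label{Y1}\\
V(W,W(V,z))&=W(V(x,W(y,z)),V(y,z)),\tag{Y2}\label{Y2}\\
V(V,z)&=V(V(x,W(y,z)),V(y,z)).\tag{Y3}\label{Y3}
\end{align}
A solution is \emph{non-degenerate} if all maps $y\mapsto W(x,y)$ and $x\mapsto V(x,y)$ are bijective. We use the following standard dictionary. If all $\beta_y$ are bijective, then \eqref{exchange} holds if and only if the map defined by
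\begin{equation}\label{dict}
r(x,\beta_x(y))=(y,\alpha_y(x))
\end{equation}
is a solution. This solution is bijective exactly when all $\alpha_y$ are bijective, and it is non-degenerate exactly when $S$ is bijective.

\subsection{Verbal structures}
For a group $K$ and a set of variables $X$ put $K[X]=K*F(X)$. Its elements are called \emph{words over $K$}, and the elements of $K$ are called \emph{constant}. For $p,q\in K[t]$ we write $p\circ q=p(q)$. The words $\theta=at^{\pm1}b$ with $a,b\in K$ are called \emph{affine}. They form a group under $\circ$, and $\bar\theta$ denotes the inverse of $\theta$ in this group.

Fix a group $C$. A \emph{$C$-group} is a group $G$ with a homomorphism $C\to G$, so that words over $C$ can be evaluated in $G$. A word $x*y=w\in C[x,y]$ is a \emph{verbal rack} if it defines a rack on every $C$-group. We define \emph{verbal solutions} $(W,V)$ and \emph{verbal biracks} $(u,v)$ in the same way, where $x\,\overline{*}\,y=u(x,y)$ and $x\,\underline{*}\,y=v(x,y)$. A verbal solution is called bijective, or non-degenerate, if it is so on every $C$-group. An identity in $x,y,z$ holds in all $C$-groups if and only if its two sides are equal in $C[x,y,z]$.

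A \emph{change of variable} replaces each word $w(x,y)$ by $\theta(w(\bar\theta(x),\bar\theta(y)))$, where $\theta\in C[t]$ is affine. Changes of variable are generated by the \emph{shifts} $\theta=tc$ and the \emph{inversion} $\theta=t^{-1}$. The inversion turns $P(y)x^{\delta}Q(y)$ into $Q(y^{-1})^{-1}x^{\delta}P(y^{-1})^{-1}$, so it exchanges the roles of $P$ and $Q$. The \emph{dual} of a solution $(W,V)$ is the solution $(V(y,x),W(y,x))$. Two solutions are \emph{equivalent} if they differ by a change of variable and possibly by duality.

\subsection{Reduced forms}
Every $p\in K[X]$ has a unique \emph{reduced form}
$$p=k_0\ell_1k_1\cdots\ell_mk_m,\qquad \ell_i\in X^{\pm1},\quad k_i\in K,$$
in which $k_i\ne1$ whenever $\ell_{i+1}=\ell_i^{-1}$. We call $m=\deg p$ the \emph{degree}, $k_0$ the \emph{first} coefficient, $k_m$ the \emph{last} coefficient, and the other $k_i$ the \emph{inner} coefficients. For $m\geq1$ the \emph{trunk} of $p$ is $\ell_1k_1\cdots k_{m-1}\ell_m$. If $X=\{t\}$, then $\ell_i=t^{e_i}$, and the $e_i$ are the \emph{signs} of $p$. A non-constant word in $t$ is \emph{monotone} if its signs are all equal.

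A word in $C[x,y]$ is also a word in $x$ over $C[y]$, of degree $\deg_x$. If we view it instead as a word in $y$ over $C[x]$, then $\deg_x$ is the sum of the degrees of its coefficients.

For $1\neq k\in K$ we have $\deg(p^{-1}kp)=2\deg p$. Consequently,
\begin{equation}\label{mal}
p\in K\quad\text{if}\quad p^{-1}kp\in K\ \text{for some}\ 1\ne k\in K,\quad\text{or if}\quad 1\ne p^n\in K.
\end{equation}

Let $p=k_0t^{e_1}k_1\cdots t^{e_m}k_m$ be reduced, $m\geq1$, and let $A,B$ lie in a group $L\geq K$. Then $p(AtB)\in L[t]$ has the same degree and signs as $p$, and its coefficients are as follows:
\begin{equation}\label{coef}
\begin{array}{lll}
\text{first:}& k_0A\ \text{ if } e_1=1,& k_0B^{-1}\ \text{ if } e_1=-1;\\[2pt]
\text{inner:}& Bk_iA\ \text{ for signs }(+,+),& A^{-1}k_iB^{-1}\ \text{ for }(-,-),\\[2pt]
& Bk_iB^{-1}\ \text{ for }(+,-),& A^{-1}k_iA\ \text{ for }(-,+);\\[2pt]
\text{last:}& Bk_m\ \text{ if } e_m=1,& A^{-1}k_m\ \text{ if } e_m=-1.
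\end{array}
\end{equation}
The word $p(At^{-1}B)$ has the same coefficients and the opposite signs.

\begin{lemma}\label{trunk}
Let $q\in K[X]$ have degree $m\geq1$ and trunk $T$.
\begin{enumerate}
\item Every non-trivial power $T^n$ has degree at least $m$ and trivial first and last coefficients. Hence a product $c_0T^{n_1}c_1\cdots T^{n_l}c_l$ with $c_i\in K$, $T^{n_i}\neq1$ and $c_1,\dots,c_{l-1}\neq1$ is reduced as soon as the powers are reduced. In particular, $\langle K,q\rangle=K*\langle T\rangle$.
\item Let $K=C[s]$. If the first $m-1$ inner coefficients of a non-trivial power $T^n$ lie in $C$, then all coefficients of $T$ lie in $C$.
\item If $T$ has infinite order, then $p\mapsto p(q)$ is injective on $K[t]$. If $q\in K[t]$ is monotone, then $\deg(p\circ q)=m\deg p$.
\item If $q\in K[t]$ and $q\circ q=q$, then $q=t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1), (2) The case $n=\pm1$ is clear. Replacing $T$ by $T^{-1}$ if necessary, assume $n\geq2$. Write $T=\ell_1k_1\cdots k_{m-1}\ell_m$ and put $k_0=k_m=1$. Let $j$ be the largest integer with $0\leq j\leq m/2$ such that $\sigma=\ell_1k_1\cdots\ell_j$ is the inverse of $\ell_{m-j+1}\cdots k_{m-1}\ell_m$. If $m=2j$, then $T^n=\sigma k_j^n\sigma^{-1}$. This gives (1), and (2) follows from \eqref{mal}.

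If $m>2j$, then $T=\sigma w\sigma^{-1}$ with $w=k_j\ell_{j+1}\cdots\ell_{m-j}k_{m-j}$. By the choice of $j$, the two letters in $\ell_{m-j}k_{m-j}k_j\ell_{j+1}$ do not cancel. So no letter cancels in $T^n=\sigma w^n\sigma^{-1}$, which gives (1). The inner coefficients of $T^n$ begin with $k_1,\dots,k_{m-j-1},k_{m-j}k_j$. For $j=0$ this proves (2). For $j>0$ it shows that $k_1,\dots,k_{m-j}\in C$, and the remaining inner coefficients of $T$ are the inverses of $k_1,\dots,k_{j-1}$.

(3) If $q=aTb$, then $p(q)$ is the value of $p(atb)$ at $T$. Now apply (1), noting that $\deg T^n=|n|m$ for monotone $q$.

(4) The substitution $t\mapsto q$ is a retraction of $K[t]$ onto $K*\langle T\rangle$. If $T$ had finite order, it would be conjugate into $K$ in $K[t]$, hence also in $K*\langle T\rangle$, which is impossible. So (3) applies to the equality $q\circ q=t\circ q$.
\end{proof}

\begin{lemma}\label{invertible}
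If $w,q\in C[x,y]$ and $w(q,y)=x$, then $\deg_xw=1$. Hence the maps $g\mapsto w(g,h)$ are bijective on all $C$-groups if and only if $w=P(y)x^{\pm1}Q(y)$ with $P,Q\in C[t]$.
\end{lemma}

\begin{proof}
Since $x\in\langle C[y],q\rangle$, Lemma~\ref{trunk}(1) gives $\deg_xq=1$. Then $\deg_xw=\deg_xw(q,y)=1$. For the second assertion, use surjectivity on the $C$-group $C[x,y]$. The converse is clear.
\end{proof}

\begin{lemma}\label{junction}
Let $f\in C[t]$ have degree at least $2$, and let $A,B\in C[s]$ be not both constant. If all inner coefficients of $f(AtB)$ lie in $C$, then one of the following holds:
\begin{itemize}
\item[(i)] $A\notin C$, $B\in C$, and $f$ has degree $2$ and signs $(+,-)$;
\item[(ii)] $A\in C$, $B\notin C$, and $f$ has degree $2$ and signs $(-,+)$;
\item[(iii)] $\deg A=\deg B>0$, $f$ is monotone, and its inner coefficients are equal.
\end{itemize}
\end{lemma}

\begin{proof}
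By \eqref{mal} and \eqref{coef}, consecutive signs $(+,-)$ force $B\in C$, signs $(-,+)$ force $A\in C$, and equal signs force $\deg A=\deg B$. These three conditions exclude one another, which determines the signs. If $Bk_iA$ and $Bk_jA$ lie in $C$, then so does $A^{-1}k_j^{-1}k_iA$, and $k_i=k_j$ by \eqref{mal}. For negative signs replace $(A,B)$ by $(B^{-1},A^{-1})$.
\end{proof}

Call a non-constant word $h\in C[x,y]$ \emph{exceptional} if $hc$ has finite order for some $c\in C$. Equivalently, $h=UaU^{-1}b$, where $U\notin C$, $a,b\in C$, and $a\ne1$ has finite order. This property is preserved by changes of variable and by duality. If $C$ is torsion-free, then there are no exceptional words.

\begin{lemma}\label{free}
Let $h\in C[x,y]$ be neither constant nor exceptional. Then $p\mapsto p(h)$ is injective on $C[t]$. If moreover $h\notin C[y]$ and $p(h)\in C[y]$, then $p\in C$.
\end{lemma}

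\begin{proof}
Write $h=aTb$, where $T$ is the trunk of $h$ over $C$. Then $aTa^{-1}=h(ab)^{-1}$ has infinite order, so Lemma~\ref{trunk}(3) applies. If $h\notin C[y]$, then by \eqref{mal} every non-trivial power of $T$ contains a letter $x^{\pm1}$. For $p\notin C$ such a letter survives in $p(h)$ by Lemma~\ref{trunk}(1).
\end{proof}

\section{Verbal quandles and biquandles with coefficients}\label{sec-verbal}

In this section $C$ is an arbitrary group, and $a,b,c,d$ denote elements of $C$.

\subsection{Racks and quandles}

\begin{proposition}\label{racks}
A word $w\in C[x,y]$ is a verbal rack if and only if it is one of the following:
\begin{enumerate}
\item $ax^{\pm1}b$;
\item $yx^{-1}y$;
\item $(yc)^{-n}x(cy)^n$, where $n\neq0$;
\item $yay^{-1}xb$, where $a\ne1$ and $ab=ba$;
\item $bxy^{-1}ay$, where $a\neq1$ and $ab=ba$.
\end{enumerate}
The quandles among them are $w=x$, the words (2) and (3), and the words (4) and (5) with $b=a^{-1}$.
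\end{proposition}

\begin{proof}
The list is closed under shifts and the inversion. The word (3) is a shift of $y^{-n}xy^n$, and the inversion exchanges the families (4) and (5). For (4), both sides of the distributive law equal $zaz^{-1}yay^{-1}xb^2$. So all the words listed are racks, and the assertion on quandles follows by putting $y=x$.

Conversely, let $w$ be a verbal rack. By Lemma~\ref{invertible}, $w=P(y)x^\delta Q(y)$ with $\delta=\pm1$. If $P,Q\in C$, we have (1). Otherwise, using the inversion, assume that $P$ has reduced form $k_0t^{e_1}\cdots t^{e_m}k_m$ with $m\geq1$. Put $p=P(z)$ and $q=Q(z)$. We compare the coefficients of $x$ in the distributive law.

\textit{Case 1}: $\delta=1$. We obtain
\begin{equation}\label{equiv}
P(pyq)=pP(y)p^{-1}.
\end{equation}
As a word in $y$, the right side has its inner coefficients in $C$, and its first and last coefficients outside $C$.

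Suppose that $Q=b\in C$. Then \eqref{coef} gives $e_1=1$, $e_m=-1$, $k_0p=pk_0$ and $p^{-1}k_m=k_mp^{-1}$. So $k_0=k_m=1$, and $P=tat^{-1}$ by Lemma~\ref{junction}. The inner coefficient in \eqref{equiv} gives $bab^{-1}=a$, and we have (4).

Suppose that $Q\notin C$. Then $P$ is monotone by Lemma~\ref{junction}. According to its sign, \eqref{equiv} gives $qk_m=k_mp^{-1}$ or $k_0q^{-1}=pk_0$. In both cases $Q=cP^{-1}c^{-1}$ for some $c$, that is, $wc=P(y)(xc)P(y)^{-1}$. After a shift we may assume $Q=P^{-1}$. Now \eqref{equiv} says that each $k_i$ commutes with $p$. Hence all $k_i$ are trivial, and we have (3).

\textit{Case 2}: $\delta=-1$. We obtain
$$P(py^{-1}q)=pQ(y)^{-1}q.$$
Thus $\deg Q=\deg P>0$. By Lemma~\ref{junction} the word $P$ is monotone, and then $Q$ is monotone of the same sign. Let $\mu\neq0$ be their common exponent sum. The exponent sums of $z$ give $2\mu^2=2\mu$, so $P=k_0tk_1$ and $Q=l_0tl_1$. Then $k_0p=pl_1^{-1}$ and $qk_1=l_0^{-1}q$. By \eqref{mal} all four coefficients are trivial, and we have (2).
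\end{proof}

\begin{remark}\label{remMN}
The lists in \cite[Theorems 2 and 3]{MN} contain the quandles (3) only for $c=1$ or $n=\pm1$. For instance, $(yc)^{-2}x(cy)^2$ has to be added. Here and below, comparisons with \cite{BNS,Ito,MN} refer to the arXiv versions.
\end{remark}

\begin{lemma}\label{aut}
The affine words $\theta$ with $\theta(x*y)=\theta(x)*\theta(y)$ are:
\begin{enumerate}
\item all affine words, if $x*y=yx^{-1}y$;
\item the words $dtd^{-1}$, if $x*y=y^{-n}xy^n$ with $n\neq0$;
\item the words $dtc$ with $c$ commuting with $a$ and $b$, if $x*y=yay^{-1}xb$ with $a\ne1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The words listed have this property by substitution. Conversely, let $\theta=dt^{\varepsilon}c$ have it, and compare the coefficients of $x$. In (2) we get $dy^{-n}d^{-1}=\theta(y)^{-n}$, so $\varepsilon=1$ and $cd=1$. In (3) the first coefficient of $\theta(x)*\theta(y)$ is not constant, which excludes $\varepsilon=-1$. For $\varepsilon=1$ the equality is $dyay^{-1}xbc=dycac^{-1}y^{-1}xcb$.
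\end{proof}

\subsection{Non-degenerate solutions}
We use a familiar construction, which for quandles corresponds to the constant biquandle structures of Horvat \cite{Hor}. If a solution $r_0$ commutes with $\theta\times\theta$, then its \emph{twist} $r=(\id\times\bar\theta)\,r_0\,(\id\times\theta)$ is a solution. Indeed, $\id\times\theta\times(\theta\circ\theta)$ conjugates $r_0\times\id$ and $\id\times r_0$ to $r\times\id$ and $\id\times r$.

\begin{theorem}\label{nondeg}
A pair of words in $C[x,y]$ is a non-degenerate verbal solution if and only if it is equivalent to one of the following:
\begin{itemize}
\item[(N1)] $(\theta(y),\ \eta(x))$, where $\theta,\eta$ are affine and $\theta\circ\eta=\eta\circ\theta$;
\item[(N2)] $(\theta(y),\ y\,\bar\theta(x)^{-1}y)$, where $\theta$ is affine;
\item[(N3)] $(aya^{-1},\ y^{-n}a^{-1}xay^n)$, where $n\ne0$;
\item[(N4)] $(dyc,\ yay^{-1}d^{-1}xb)$, where $a\neq1$ and $a,b,c$ commute pairwise;
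\item[(N5)] $(x^2aya^{-1},\ y^{-1}a^{-1}x^{-1}ay)$.
\end{itemize}
All these solutions are bijective.
\end{theorem}

\begin{proof}
By Proposition~\ref{racks} and Lemma~\ref{aut}, the pairs (N1)--(N4) are, up to a change of variable, exactly the twists $(\theta(y),\bar\theta(x)*y)$ of the solutions $(y,x*y)$ given by verbal racks. The pair (N5) is the twist by $ata^{-1}$ of Wada's solution $(x^2y,y^{-1}x^{-1}y)$. For the latter, both sides of the braid relation send $(x,y,z)$ to
$$(x^2y^2z,\ z^{-1}y^{-2}x^{-2}yz,\ z^{-1}y^{-1}xyz),$$
and the inverse map is $(xy^{-1}x^{-1},xy^2)$. So all the pairs listed are bijective solutions, and they are clearly non-degenerate.

Conversely, by Lemma~\ref{invertible} a non-degenerate verbal solution $r$ has the form
$$W=A(x)y^{\varepsilon}B(x),\qquad V=P(y)x^{\delta}Q(y),\qquad\varepsilon,\delta=\pm1.$$

\textit{Case 1}: $A,B\in C$. Then $W=\theta(y)$, and \eqref{Y2} says that $r$ commutes with $\theta\times\theta$. The twist of $r$ by $\bar\theta$ has the form $(y,x*y)$, and \eqref{Y3} for this solution says that $*$ is a rack. So a change of variable turns $r$ into one of (N1)--(N4).

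The case $P,Q\in C$ is dual. From now on assume that neither $A,B$ nor $P,Q$ are both constant. Put $H=A$ if $\varepsilon=1$, and $H=B^{-1}$ if $\varepsilon=-1$. The first coefficient of $z$ in \eqref{Y1} gives $A(W)H(V)=A(x)H(y)$. Thus
\begin{equation}\label{U}
U:=A(x)^{-1}A(W)=H(y)H(V)^{-1},\qquad \deg_xU=\deg H.
\end{equation}

\textit{Case 2}: $A,B\notin C$. Using the inversion, arrange that $\deg H=\min(\deg A,\deg B)$. View $U$ as a word in $y$ over $C[x]$. By \eqref{coef} its last coefficient has degree at least $\deg H$, so by \eqref{U} all its other coefficients are constant. Hence $U=U_1(y)U_2(x)$ with $U_2\notin C$, and
$$H(V)=U_2(x)^{-1}U_1(y)^{-1}H(y).$$
As a word in $x$ over $C[y]$, this has its first coefficient in $C$. By \eqref{coef}, either $P$ or $Q$ is constant. So the dual solution falls under the next case.

\textit{Case 3}: exactly one of $A,B$ is constant. Using the inversion, assume that $B=b\in C$ and that $A$ has reduced form $k_0t^{e_1}\cdots t^{e_m}k_m$, $m\geq1$. If $\varepsilon=-1$, then the last coefficient of $z$ in \eqref{Y1} gives $A(V)=A(y)$, which is impossible as $\deg_xA(V)=m$. So $\varepsilon=1$ and $H=A$. By \eqref{coef}, the coefficients of $U$ as a word in $y$ have the following degrees:
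$$
\begin{array}{ll}
\text{first:}& 0\text{ if }e_1=1,\ k_0=1;\quad 2m\text{ if }e_1=1,\ k_0\ne1;\quad m\text{ if }e_1=-1;\\[2pt]
\text{inner:}& m\text{ for equal signs};\quad 0\text{ for }(+,-);\quad 2m\text{ for }(-,+);\\[2pt]
\text{last:}& 0\text{ if }e_m=1;\quad m\text{ if }e_m=-1.
\end{array}
$$
By \eqref{U} their sum is $m$. So $(-,+)$ does not occur, and the signs are not all negative. Therefore $e_1=1$ and $k_0=1$, and the sum equals $(m-1)m$. It follows that $m=2$ and $A=tct^{\pm1}d$.

\textit{Case 3.1}: $A=tct^{-1}d$ with $c\neq1$. Then $U=ybcb^{-1}y^{-1}A(x)^{-1}d$, and so $A(V)=U^{-1}A(y)\in d^{-1}A(x)\,C[y]$. As a word in $x$, the word $A(V)$ has first coefficient $P(y)$ and inner coefficient $Q(y)cQ(y)^{-1}$, and both must lie in $C$. Hence $P,Q\in C$, contrary to our assumption.

\textit{Case 3.2}: $A=tctd$. After the shift by $c$ and a renaming of constants, $W=x^2ayb$ and $A=t^2a$. Now \eqref{U} gives
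$$P(y)x^\delta Q(y)P(y)x^\delta Q(y)=V^2=(ayba)^{-1}x^{-2}\,b^{-1}y.$$
Thus $\delta=-1$, $P(y)=(ayba)^{-1}$, $Q(y)=b^{-1}y$ and $QP=1$. The last equality means that $b=a^{-1}$, and we have (N5).
\end{proof}

\subsection{Biracks and biquandles}

\begin{theorem}\label{biracks}
Let $C$ be any group and $u,v\in C[x,y]$. The operations $x\,\overline{*}\,y=u$ and $x\,\underline{*}\,y=v$ define a birack on every $C$-group if and only if, up to a change of variable and the interchange of $u$ and $v$, the pair $(u,v)$ is one of the following:
\begin{itemize}
\item[(B1)] $(\theta(x),\ \eta(x))$, where $\theta,\eta$ are affine and $\theta\circ\eta=\eta\circ\theta$;
\item[(B2)] $(\theta(x),\ \theta(yx^{-1}y))$, where $\theta$ is affine;
\item[(B3)] $(axa^{-1},\ ay^{-n}xy^na^{-1})$, where $n\neq0$;
\item[(B4)] $(dxc,\ dyay^{-1}xb)$, where $a\ne1$ and $a,b,c$ commute pairwise;
\item[(B5)] $(ay^{-2}xa^{-1},\ ay^{-1}x^{-1}ya^{-1})$.
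\end{itemize}
The pairs (B2), (B3) and (B5) are verbal biquandles. The pair (B1) is a verbal biquandle if and only if $\theta=\eta$, and (B4) is one if and only if $c=ab$.
\end{theorem}

\begin{proof}
By Lemma~\ref{invertible} and Subsection~\ref{sub-def}, formula \eqref{dict} matches verbal biracks with bijective non-degenerate verbal solutions, and it respects changes of variable. The solution $(\theta(y),\bar\theta(x)*y)$ corresponds to $u=\bar\theta(x)$, $v=\bar\theta(x*y)$. After renaming constants, (N1)--(N4) therefore give (B1)--(B4). By Case 1 of the preceding proof, these account for all verbal biracks with $u\in C[x]$. The duals of (N1)--(N4) give biracks with $v\in C[x]$, which reduce to these by interchanging $u$ and $v$.

The solution (N5), with $a^{-1}$ in place of $a$, gives (B5). The dual of (N5) gives $(ayx^{-1}y^{-1}a^{-1},\,axy^{-2}a^{-1})$, which becomes (B5) after the inversion and the interchange. For the last assertions compare $u(x,x)$ with $v(x,x)$.
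\end{proof}

\begin{remark}\label{remBNS}
For $C=1$ we recover the eight cases of \cite[Theorem 3.2]{BNS}, where in case (8) one should read $v=y^{-1}xy^{-1}$, as in the proof given there. We also obtain five pairs absent from that list:
$$(x,x^{-1}),\quad(x^{-1},x),\quad(x^{-1},x^{-1}),\quad(yx^{-1}y^{-1},xy^{-2}),\quad(y^{-1}x^{-1}y,y^{-2}x).$$
The first two are biracks but not biquandles.
\end{remark}

\begin{example}
If $C$ acts on a group $G$ by automorphisms, then $\phi(g)=\phi g\phi^{-1}$ in the $C$-group $G\rtimes C$. So formulas involving automorphisms are words with coefficients. For commuting $\phi,\psi$ take $a=\psi^{-1}\phi$, $b=\phi^{-1}$, $c=\psi^{-1}$ and $d=\psi$ in (B4), and apply the inversion. The result is $(\psi(x),\phi(xy^{-1})\psi(y))$, the generalized Alexander biquandle of \cite{BNS}.
\end{example}

\section{Arbitrary verbal solutions}\label{sec-deg}

We now drop non-degeneracy, so that there is no a priori bound on $\deg_yW$ or $\deg_xV$. In the next three lemmas $(W,V)$ is a verbal solution over an arbitrary group $C$, neither $W$ nor $V$ is exceptional, and $K=C[x,y]$.

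\subsection{Solutions of higher degree}

\begin{lemma}\label{shape}
Suppose that $\deg_yW=m\geq2$, $\deg_xV\geq1$ and $W\notin C[y]$. Then $W\in C[x]\,f(y)\,C[x]$ for a monotone word $f\in C[t]$ of degree $m$. Moreover, after a shift,
\begin{equation}\label{normal}
W=A(x)y^nA(x)^{-1},\qquad A(W)A(V)=A(x)A(y),
\end{equation}
where $|n|=m$ and $A\in C[t]$ is not constant.
\end{lemma}

\begin{proof}
Write $W(s,t)=A(s)\,T\,B(s)$, where $T=t^{e_1}a_1(s)\cdots a_{m-1}(s)t^{e_m}$ is the trunk over $C[s]$. For $h\in\{x,y,W,V\}$, Lemma~\ref{free} shows that $s\mapsto h$, $t\mapsto z$ defines an embedding $C[s][t]\to K[z]$ which preserves reduced forms. Let $T_h$ be the image of $T$. The words
$$p_1=W(W,A(V)tB(V)),\qquad p_2=W(x,A(y)tB(y))$$
in $K[t]$ have degree $m$, and \eqref{Y1} reads
\begin{equation}\label{pp}
p_1(T_V)=p_2(T_y).
\end{equation}
We claim that $T\in C[t]$ and $p_1=p_2$.

\textit{Case 1}: $T$ has infinite order. By Lemma~\ref{trunk}(1), the trunks of the two sides of \eqref{pp} begin with non-trivial powers $T_V^i$ and $T_y^j$, both of degree at least $m$. So the first $m-1$ inner coefficients of $T_V^i$ lie in $C[y]$. By Lemma~\ref{free}, those of $T^i$ lie in $C$. Hence $T\in C[t]$ by Lemma~\ref{trunk}(2). Then $T_V=T_y$, and $p_1=p_2$ by Lemma~\ref{trunk}(3).

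\textit{Case 2}: $T$ has finite order. If an inner coefficient of $p_2$ were trivial, then by \eqref{coef} we would have $A(y)B(y)=a_i(x)^{\pm1}$ for some $i$. Then $AB\in C$, and $W(s,t)=ATA^{-1}\cdot AB$ would be exceptional. So no letter cancels on the right side of \eqref{pp}, and its degree is $m^2$. Therefore no letter cancels on the left side either. Comparing coefficients, we get $p_1=p_2$ and $a_i(V)=a_i(y)$ for all $i$. By Lemma~\ref{free}, $a_i\in C$. The claim is proved.

Write $f=T$. The words $A,B$ are not both constant, and $p_1=p_2$ means that
\begin{equation}\label{ff}
A(W)\,f(A(V)tB(V))\,B(W)=A(x)\,f(A(y)tB(y))\,B(x).
\end{equation}
Each inner coefficient $J(s)$ of $f(A(s)tB(s))$ satisfies $J(V)=J(y)$, so it is constant, and Lemma~\ref{junction} applies. In case (i) of that lemma the last coefficients in \eqref{ff} give $A(V)=A(y)$. In case (ii) the first coefficients give $B(V)=B(y)$. Both contradict Lemma~\ref{free}. So (iii) holds. Thus $f=(tc)^mc^{-1}$ or $f=c(tc)^{-m}$ for some $c\in C$ with $BcA\in C$.

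It follows that $Wc=A_1(x)(yc)^nkA_1(x)^{-1}$, where $|n|=m$, $k\in C$, and $A_1$ is $A$ or $Ac$. After the shift by $c$ we may assume that $W=A(x)y^nkA(x)^{-1}$ with $A\notin C$. Now \eqref{Y1} becomes
$$A(W)A(V)(z^nk)^nA(V)^{-1}kA(W)^{-1}=A(x)A(y)(z^nk)^nA(y)^{-1}kA(x)^{-1}.$$
Hence $A(W)A(V)=A(x)A(y)$ and $A(V)^{-1}kA(W)^{-1}=A(y)^{-1}kA(x)^{-1}$. Multiplying the second equality by the first gives $A(V)^{-1}kA(V)=A(y)^{-1}kA(y)$. By Lemma~\ref{free} we have $A^{-1}kA\in C$, so $k=1$.
\end{proof}

\begin{lemma}\label{high}
If $\deg_yW\geq2$ and $\deg_xV\geq1$, then $W\in C[y]$ and $V\in C[x]$.
\end{lemma}

\begin{proof}
Suppose that $W\notin C[y]$. By Lemma~\ref{shape} we may assume \eqref{normal}. We derive a contradiction in each of three cases.

\textit{Case 1}: $V\in C[x]$. Then $\deg_y$ of the two sides of the second equality in \eqref{normal} gives $|n|\deg A=\deg A$, which is false.

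\textit{Case 2}: $V\notin C[x]$ and $\deg_xV\geq2$. Lemma~\ref{shape} for the dual solution gives $V=P(y)g(x)Q(y)$, where $g$ is monotone and $\deg g\geq2$. Putting $y=1$ in \eqref{normal}, we get
$$A(1)\,A\big(P(1)g(x)Q(1)\big)=A(x)A(1).$$
By Lemma~\ref{trunk}(3) the two sides have different degrees.

\textit{Case 3}: $\deg_xV=1$. Then $U=A(x)^{-1}A(W)=A(y)A(V)^{-1}$ has $\deg_xU=\deg A$. Write $A=c_0t^{n_1}c_1\cdots t^{n_l}c_l$ with $n_i\neq0$ and $c_1,\dots,c_{l-1}\ne1$. Then
$$U=\big(A(x)^{-1}c_0A(x)\big)\,y^{nn_1}\cdots\big(A(x)^{-1}c_{l-1}A(x)\big)\,y^{nn_l}\,A(x)^{-1}c_l.$$
The last coefficient already has degree $\deg A$, so $l=1$ and $c_0=1$. Thus $A=t^jc_1$ with $j\ne0$.

Sending $C$ to $1$, we get a solution $(W_0,V_0)$ in $F(x,y)$, and \eqref{normal} gives $W_0=x^jy^nx^{-j}$ and $V_0^j=x^jy^{j(1-n)}$. The last word is not a proper power. So $j=\pm1$, and $V_0$ is $xy^{1-n}$ or $y^{1-n}x$. Evaluate \eqref{Y2} in the group $F(x,y)*\langle z\mid z^n\rangle$, where $W_0(h,z)=1$ for all $h$. We get $W_0(x,y)=W_0(x,V_0(y,z))$, that is, $y^n=(yz)^n$ or $y^n=(zy)^n$. Both are false, since $z\neq1$.

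We have shown that $W=f(y)$ with $\deg f\geq2$. If $\deg_xV\geq2$, then the same result for the dual solution gives $V\in C[x]$. Otherwise $V=P(y)x^\delta Q(y)$, and \eqref{Y2} reads
$$P(f(z))\,f(y)^{\delta}\,Q(f(z))=f\big(P(z)y^\delta Q(z)\big).$$
View both sides as words in $y$. If $P,Q$ are not both constant, then Lemma~\ref{junction} applies. In case (i) the last coefficient is constant on the left but not on the right. In case (ii) the same is true of the first coefficient. In case (iii) the first coefficient has degree $\deg P\deg f$ on the left and degree $\deg P$ on the right. All of these are impossible, so $V\in C[x]$.
\end{proof}

\subsection{Solutions of degree zero}

\begin{lemma}\label{low}
If $W\in C[x]$, then up to a change of variable $(W,V)$ is one of
$$(x,y),\quad(x,g(x)),\quad(1,y),\quad(1,axa^{-1}y),\quad(1,g(x))\ \text{with}\ g(1)=1.$$
\end{lemma}

\begin{proof}
If $W=w(x)$, then \eqref{Y1} gives $w\circ w=w$. By Lemma~\ref{trunk}(4), either $W=x$ or $W\in C$. If $W=x$, then \eqref{Y2} gives $V(x,V(x,y))=V(x,y)$. By the same lemma over $C[x]$, either $V=y$ or $V\in C[x]$.

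If $W\in C$, then after a shift $W=1$. Put $h=V(x,1)$. Equations \eqref{Y2} and \eqref{Y3} become
\begin{equation}\label{assoc}
V(1,1)=1,\qquad V(V,z)=V(h,V(y,z)).
\end{equation}
If $V\in C[x]$, we are done. If $V=g(y)\notin C$, then $g\circ g=g$, so $V=y$. Assume now that $V$ involves both variables. Write $V(s,t)=A(s)TB(s)$, where $T$ is the trunk over $C[s]$, of degree $m\geq1$. With $T_V,T_y$ defined as in Lemma~\ref{shape}, equality \eqref{assoc} says that
$$A(V)\,T_V\,B(V)=p(T_y),\qquad\text{where}\quad p=V(h,A(y)tB(y))\in K[t].$$
The left side has degree $m$ in $z$, so $T_V$ is a power of $T_y$ by Lemma~\ref{trunk}(1). By Lemma~\ref{free}, $T=f\in C[t]$. Hence $p=A(h)f(A(y)tB(y))B(h)$ has degree $m$.

Suppose that $f$ has finite order. Since $V$ is not exceptional, $AB\notin C$, so no inner coefficient of $p$ is trivial. Then $m=m^2$ and $f=t^{\pm1}$, a contradiction. So $f$ has infinite order, and Lemma~\ref{trunk}(3) gives $p=A(V)tB(V)$. Therefore $f=t$ and $V=A(x)yB(x)$.

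Using the inversion, which preserves $W=1$, assume that $A\notin C$. By \eqref{assoc},
$$A\big(A(x)yB(x)\big)=A(h)A(y).$$
As a word in $y$, the right side has all coefficients except the first in $C$. By \eqref{coef}, the last sign of $A$ is positive and $B\in C$. Lemma~\ref{junction} now excludes $\deg A\geq2$, so $A=ata'$. The last coefficients give $B=1$, and $V(1,1)=1$ gives $a'=a^{-1}$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{all}
Let $W,V\in C[x,y]$. Assume that $C$ is torsion-free or, more generally, that neither $W$ nor $V$ is exceptional. Then $(W,V)$ is a verbal solution if and only if it is equivalent to one of (N2)--(N5) or to one of the following:
\begin{itemize}
\item[(D1)] $(f(y),\ g(x))$, where $f,g\in C[t]$ and $f\circ g=g\circ f$;
\item[(D2)] $(x,\ g(x))$, where $g\in C[t]$;
\item[(D3)] $(x,\ y)$;
\item[(D4)] $(1,\ axa^{-1}y)$, where $a\in C$.
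\end{itemize}
\end{theorem}

\begin{proof}
For a pair $(f(y),g(x))$, equations \eqref{Y1} and \eqref{Y3} always hold, and \eqref{Y2} says that $f\circ g=g\circ f$. For (D2) both sides of the braid relation give $(x,g(x),g(g(x)))$, and for (D4) both give $(1,1,a^2xa^{-1}ya^{-1}z)$. So all the pairs listed are solutions.

Conversely, let $(W,V)$ be a solution. If $\deg_yW=0$ or $\deg_xV=0$, apply Lemma~\ref{low} to it or to its dual. Here $(1,y)$ is dual to $(x,1)$, and $(1,g(x))$ belongs to (D1). If $\deg_yW=\deg_xV=1$, apply Theorem~\ref{nondeg}, noting that (N1) is part of (D1). In all other cases Lemma~\ref{high}, applied to the solution or to its dual, gives (D1).
\end{proof}

\begin{corollary}\label{bij}
For every group $C$, a bijective verbal solution is either the identity or is equivalent to one of (N1)--(N5).
\end{corollary}

\begin{proof}
Regard $\mathbb Z$ as a $C$-group via the trivial homomorphism. An exceptional word is identically zero on $\mathbb Z$, so it is not a component of a bijective solution. Thus Theorem~\ref{all} applies. The maps (D2) and (D4) are not bijective on $\mathbb Z^2$. If (D1) is bijective, then $f$ and $g$ are affine by Lemma~\ref{invertible}.
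\end{proof}

In other words, Corollary~\ref{bij} lists all representations $B_k\to\operatorname{Aut}(C[x_1,\dots,x_k])$ of the braid group, $k\geq3$, in which each $\sigma_i$ acts on $(x_i,x_{i+1})$ by the same pair of words and fixes $C$ and the other variables. For $C=1$ this is Ito's confirmation of Wada's list, and Theorem~\ref{all} reduces to \cite[Theorem 1.1]{Ito}, with the inversion $(1,yx)$ of $(1,xy)$ added.

The next example shows that the list in Theorem~\ref{all} contains all verbal solutions only if $C$ is torsion-free.

\begin{example}
Let $c\in C$ have finite order $n>1$. Let $U_1,U_2$ be any non-trivial elements of the intersection of the normal closures of $x^n$ and of $y^n$ in $C[x,y]$. Put
$$r=(U_1cU_1^{-1},\ U_2cU_2^{-1}).$$
Both coordinates of any value of $r$ have trivial $n$-th power, and $r(g,h)=(c,c)$ whenever $g^n=1$ or $h^n=1$. So both sides of the braid relation are the constant map with value $(c,c,c)$. The components of $r$ have degree at least $2$ in each variable, which does not happen in Theorem~\ref{all}.
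\end{example}

For affine words, which is the only case arising for biracks, the condition in (D1) is commutation in the wreath product $C\wr\mathbb Z_2$. We leave the general case open.

\begin{problem}
Let $C$ be a free group. Describe explicitly the pairs $f,g\in C[t]$ of degree at least $2$ with $f\circ g=g\circ f$.
\end{problem}

\section{Finite groups and free groups}\label{sec-test}

So far the axioms were required on all $C$-groups. We now weaken this hypothesis, using two classical theorems.
\begin{itemize}
\item (Hall \cite{Hall}) A proper finitely generated subgroup of a free group has proper image in some finite quotient.
\item (Merzlyakov \cite{Mer}) Let $C$ be a non-abelian free group of finite rank, $X$ a finite set of variables, and $w\in C[X,t]$. If the equation $w=1$ has a solution $t\in C$ for all values of $X$ in $C$, then $w(X,q)=1$ in $C[X]$ for some $q\in C[X]$. In particular, a word in $C[X]$ which vanishes on $C$ is trivial.
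\end{itemize}

\begin{theorem}\label{test}
Let $C$ be a free group of finite rank and $u,v\in C[x,y]$. Suppose that one of the following holds:
\begin{enumerate}
\item $(u,v)$ defines a birack on every finite $C$-group;
\item $C$ is non-abelian, and $(u,v)$ defines a birack on the group $C$ itself.
\end{enumerate}
Then $(u,v)$ is one of the verbal biracks of Theorem~\ref{biracks}. The same statement holds for biquandles, and also for solutions with Theorem~\ref{all} in place of Theorem~\ref{biracks}.
\end{theorem}

\begin{proof}
An identity that holds on the groups in question holds in $C[x,y,z]$. This follows from the residual finiteness of free groups in case (1), and from Merzlyakov's theorem in case (2). It settles the statement on solutions, and for biracks and biquandles only the bijectivity axioms remain.

We claim that $\deg_xu=1$. In case (2), the equation $u(t,y)=x$ is solvable for all $x,y\in C$, so Merzlyakov's theorem and Lemma~\ref{invertible} apply. In case (1), let $\sigma$ be the endomorphism of $F=C[x,y]$ which fixes $C[y]$ and sends $x$ to $u$. For a finite group $G$, the map $\pi\mapsto\pi\sigma$ permutes the finite set $\operatorname{Hom}(F,G)$. So $\pi\sigma^N=\pi$ for some $N\geq1$, and $\pi(\sigma(F))=\pi(F)$. By Hall's theorem $\sigma$ is surjective. Then $x\in\langle C[y],u\rangle$, and the claim follows from Lemma~\ref{trunk}(1). In the same way $\deg_xv=1$.

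Hence all $\alpha_y$ and $\beta_y$ are bijective on every $C$-group, and \eqref{dict} defines a bijective verbal solution with $\deg_yW=1$. It is not the identity, so it is non-degenerate by Corollary~\ref{bij}. Therefore $S$ is bijective on every $C$-group as well.
\end{proof}

\end{document}
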